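\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trk}{trk}
\DeclareMathOperator{\maxtrk}{maxtrk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title{The Maximal Bilinear Complexity of 3-Tensors over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
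A classical problem in algebraic complexity theory asks how many multiplications are needed for the hardest bilinear map of a given size, that is, for the maximal rank of an $a\times b\times c$ tensor. Counting gives the lower bound $abc/(a+b+c)$. This was recently shown to be the leading term over the real and complex numbers, by an argument that does not apply to a fixed finite field. In this paper we prove that over every fixed finite field the maximal rank is at most $(1+o(1))\,bc\,(1-e^{-a/(b+c)})$, where $a\le b\le c$ and $a\to\infty$. This determines the maximal rank asymptotically whenever $a=o(c)$, and within a factor $1.181$ in all other formats. In particular, for large $n$ every $n\times n\times n$ tensor has rank less than $0.3935\,n^2$, which improves Howell's bound $3n^2/4$ of 1978. Over every infinite field we obtain the bound $7n^2/16+O(n^{3/2})$.
\end{abstract}

\maketitle

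\section{Introduction}

The rank of a 3-tensor counts the multiplications in an optimal bilinear algorithm for the associated bilinear map \cite{BCS}. Its largest value in a given format is therefore the worst-case cost of evaluating $a$ bilinear forms in $b+c$ variables. Howell \cite{Howell} proved in 1978 that this value is at least $abc/(a+b+c)$, and that in format $n\times n\times n$ it is at most $\lceil 3n^2/4\rceil$ over every field. The problem is to decide how close the lower bound is to the truth.

Over $\mathbb{C}$ and $\mathbb{R}$, the upper bound was lowered to $n(n+1)/2$ by treating the slices of a tensor two at a time \cite{AL,AS,SMS}. Blekherman and Teitler \cite{BT} bounded the maximal rank by twice the generic rank. Very recently, Buczy\'nski and Micha{\l}ek \cite{BM} showed that $abc/(a+b+c)$ is the leading term over $\mathbb{R}$ and over algebraically closed fields, when the dimensions grow in fixed proportions. They find a decomposition of zero at which the summation map is open, and rescale a given tensor until it lies in the image.

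There is no such rescaling over a fixed finite field, which is the case relevant to coding theory and to Boolean circuits. Exact values are known in some small formats \cite{LPZ,Yang}, but as far as we know Howell's coefficient $3/4$ has remained the best one valid for all finite fields. Pairing the slices does not improve it. A pencil of $n\times n$ matrices over $\Fq$ whose nonzero members are invertible has tensor rank at least $(1+1/q)n$. Adding up the maximal ranks of pencils therefore cannot give less than $n^2/2$ for any $q$, or less than $3n^2/4$ for $q=2$.

A tensor has rank at most $r$ exactly when its slices lie in a space spanned by $r$ matrices of rank one, called a \emph{perfect space}. Byrne and Cotardo \cite{BC}, extending work of Ja'Ja' \cite{JaJa}, construct such spaces for tensors built from a companion matrix. They make a correction of low rank that moves the slices into a convenient position, and they pass between a space of matrices and its dual. We apply the first device to arbitrary tensors over infinite fields; over finite fields we use a second moment argument, in which low-rank corrections and duals also appear. In our main result we show that over every fixed finite field
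\[
\frac{abc}{a+b+c}\;\le\;\maxtrk(a,b,c)\;\le\;(1+o(1))\,bc\left(1-e^{-a/(b+c)}\right)
\]
for $a\le b\le c$ and $a\to\infty$. The two sides are asymptotically equal when $a=o(c)$, so the problem is settled in this range. When all three dimensions are comparable we do not find the exact constant, but the two sides differ by a factor less than $1.181$. For $n\times n\times n$ tensors the upper coefficient is $1-e^{-1/2}<0.3935$. Over infinite fields such as $\mathbb{Q}$, the companion matrix correction itself leads to the coefficient $7/16$.

We build the perfect space a few slices at a time, and cover each new group of slices modulo the space already constructed. A random correction of low rank makes the dual of that space behave like the dual of a random code. Several ingredients are adapted from other settings. Adding one random tensor to many groups of slices is an amortized form of the translation argument of \cite{BT}, and is related to the construction of covering codes in \cite{CF}. Random perturbation of rank-one terms is familiar from smoothed analysis \cite{BCMV}. Lemma~\ref{lem:pin} uses the conditioning argument behind the pinning lemma \cite{Montanari}, and its conclusion is an averaged analogue of a step in the work of Flanders \cite{Flanders}.

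In Section 2 we collect notation and basic facts. Section 3 treats infinite fields, where the method is explicit and easiest to see. In Section 4 we prove the main result, first for tensors with few slices and then in general. In Section 5 we restate it for matrix codes and summarize the bounds.

\section{Preliminaries and Notation}

Throughout, $\K$ is a field, $\Fq$ is the field with $q$ elements, and $[s]:=\{1,\ldots,s\}$. Vectors are columns. We write a tensor $X\in\K^{a\times b\times c}=\K^a\otimes\K^b\otimes\K^c$ as $(X_1\mid\cdots\mid X_a)$, with \textbf{slices} $X_i\in\K^{b\times c}$. For $u\in\K^a$ we put $X(u):=\sum_i u_iX_i$. The \textbf{tensor rank} $\trk(X)$ is the least number of terms $u\otimes v\otimes w$ with sum $X$, and $\maxtrk_\K(a,b,c)$ is its largest value on $\K^{a\times b\times c}$. This function is symmetric and non-decreasing in $a,b,c$, and it is at most $ab$. We omit the field when it is clear.

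\begin{definition}
A subspace of $\K^{b\times c}$ is \textbf{perfect} if it is spanned by matrices of rank one. The \textbf{dual} $P^\perp$ of a subspace $P\le\K^{b\times c}$ is taken with respect to the form $\Tr(MN^\top)$. For tensors we use the form $\langle S,X\rangle:=\sum_i\Tr(S_iX_i^\top)$.
\end{definition}

A sum of perfect spaces is perfect, and a matrix of rank $r$ lies in a perfect space of dimension $r$. We use the following characterization without further comment.

\begin{lemma}[{\cite[Proposition 14.45]{BCS}}]
The rank of a tensor is the least dimension of a perfect space containing all of its slices.
\end{lemma}

Over $\Fq$ at most $q^{(a+b+c)r}$ tensors have rank at most $r$. Hence
\begin{equation}\label{eq:lower}
\maxtrk_{\Fq}(a,b,c)\ge\frac{abc}{a+b+c}.
\end{equation}

The next lemma provides a small perfect space whose dual is a code of large minimum rank. Explicit spaces of this kind are constructed in \cite{FS}.

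\begin{lemma}\label{lem:P0}
For every $q$ and $\eps>0$ there is $\eta>0$ with the following property. For all $b\le c$ there is a perfect space $P_0\le\Fq^{b\times c}$ of dimension at most $\lceil\eps c^2\rceil$ such that every nonzero matrix in $P_0^\perp$ has rank greater than $\eta c$.
\end{lemma}

\begin{proof}
Let $P_0$ be spanned by $\lceil\eps c^2\rceil$ matrices $vw^\top$, with all the vectors independent and uniform. For $N\ne0$ we have $v^\top Nw\ne0$ with probability at least $(1-1/q)^2\ge1/4$. At most $q^{2\eta c^2}$ matrices have rank at most $\eta c$. It suffices to choose $\eta$ with $q^{2\eta}(3/4)^\eps<1$.
\end{proof}

Fix a nontrivial additive character $\chi$ of $\Fq$. If $X$ is a random tensor with distribution $\mu$, we put $\widehat\mu(S):=\E\,\chi(\langle S,X\rangle)$. We write $\mu*\nu$ for the distribution of a sum of independent tensors with distributions $\mu$ and $\nu$.

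\begin{lemma}\label{lem:fourier}
Let $X,X'\in\Fq^{k\times b\times c}$ be independent with distribution $\mu$, and let $\mathcal W$ be a subspace of $\Fq^{k\times b\times c}$. The following hold.
\begin{enumerate}
\item $\sum_{S\in\mathcal W^\perp}|\widehat\mu(S)|^2=|\mathcal W^\perp|\,\Pr[X-X'\in\mathcal W]$.
\item The proportion of tensors outside $\supp(\mu)+\mathcal W$ is at most $\sum_{0\ne S\in\mathcal W^\perp}|\widehat\mu(S)|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is orthogonality of characters. If the proportion in (2) is $p$, then $\mu$ is supported on $(1-p)|\mathcal W^\perp|$ cosets of $\mathcal W$. By the Cauchy--Schwarz inequality, the sum in (1) is at least $1/(1-p)\ge1+p$. The term $S=0$ equals $1$.
\end{proof}

\section{Tensors over Infinite Fields}

In this section $\K$ is infinite. We cover pairs of slices by means of the companion matrix correction of \cite[Theorem 3.2]{JaJa} and \cite[Section 3]{BC}. We then use the same rank-one matrices a second time, to eliminate rows and columns from all the other slices.

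\begin{definition}
A pair $(M_1,M_2)$ of $m\times m$ matrices is \textbf{cyclic} if $M_1$ is invertible and $M_1^{-1}M_2$ is similar to a companion matrix.
\end{definition}

\begin{lemma}\label{lem:pencil}
The following hold.
\begin{enumerate}
\item If $(M_1,M_2)$ is cyclic, there are bases $v_1,\ldots,v_m$ and $w_1,\ldots,w_m$ of $\K^m$ and a matrix $D$ of rank at most one such that $M_1$ and $M_2-D$ lie in $\langle v_iw_i^\top:i\in[m]\rangle$.
\item Given finitely many pairs, there is one pair $(R_1,R_2)$ whose sum with each of them is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Two companion matrices of the same size differ in at most one row. Choosing a polynomial with $m$ distinct roots in $\K$, we can therefore write $M_1^{-1}M_2=Q\Delta Q^{-1}+D'$, with $\Delta$ diagonal and $\rk(D')\le1$. For (1), let $D:=M_1D'$, let the $v_i$ be the columns of $M_1Q$, and let the $w_i^\top$ be the rows of $Q^{-1}$.

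For (2), put $N:=\operatorname{adj}(M_1)M_2$ and let $e_1$ be the first standard basis vector. The polynomial $\det(M_1)\det(e_1,Ne_1,\ldots,N^{m-1}e_1)$ is nonzero, and a pair at which it does not vanish is cyclic. A product of finitely many translates of it is again a nonzero polynomial, so it takes a nonzero value over $\K$.
\end{proof}

We write $f(a,n):=\maxtrk_\K(a,n,n)$, with $f(a,n):=0$ for $a\le0$.

\begin{lemma}\label{lem:step}
For all positive integers $a,m,h$ we have
\[
f(a,m+h)\le f(a-4h,m)+2hm+2m+9h^2+4h.
\]
\end{lemma}

\begin{proof}
Adding zero slices, we may assume that $a\ge4h$. Let $X$ have format $a\times(m+h)\times(m+h)$, and identify $m\times m$ matrices with upper left blocks. Group the upper left blocks of the first $4h$ slices into $2h$ pairs, and make all of them cyclic by adding a common pair $(R_1,R_2)$. Let $(v_{p,i})_i$ and $(w_{p,i})_i$ be the bases given by Lemma~\ref{lem:pencil} for the $p$-th pair. With $e_l$ denoting the standard basis vectors, define
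\[
Y_{p,i}:=\begin{cases}(v_{p,i}+e_{m+p})\,w_{p,i}^\top&\text{if }1\le p\le h,\\[2pt]
v_{p,i}\,(w_{p,i}+e_{m+p-h})^\top&\text{if }h<p\le2h.\end{cases}
\]
Let $P$ be the sum of the span of the $Y_{p,i}$, the space of matrices supported on the lower right $h\times h$ block, and a perfect space of dimension at most $2m$ containing $R_1$ and $R_2$. Then $P$ is perfect and $\dim P\le2hm+h^2+2m$.

Each of the first $4h$ slices is congruent modulo $P$ to a matrix whose upper left block has rank at most one. Such a matrix has rank at most $2h+1$, so these slices require at most $4h(2h+1)$ further generators.

For $p\le h$, a combination of the $Y_{p,i}$ can take arbitrary values in the first $m$ entries of row $m+p$, since the $w_{p,i}$ form a basis. Its other nonzero entries lie in the upper left block. The same holds for the last $h$ columns, using $p>h$. Thus each remaining slice is congruent modulo $P$ to an $m\times m$ matrix, and these require at most $f(a-4h,m)$ further generators.
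\end{proof}

\begin{theorem}\label{thm:infinite}
Let $\K$ be infinite and let $a\le n$. Then, with an absolute implied constant,
\[
\maxtrk_\K(a,n,n)\le\frac{an}{2}-\frac{a^2}{16}+O(n^{3/2}).
\]
In particular, $\maxtrk_\K(n,n,n)\le\frac7{16}n^2+O(n^{3/2})$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Put $h:=\lceil\sqrt n\,\rceil$ and apply Lemma~\ref{lem:step} a total of $\tau:=\lceil a/(4h)\rceil$ times. Since $2hm\le(m+h)^2-m^2$, the terms $2hm$ add up to at most $n^2-(n-\tau h)^2$, where $\tau h\le a/4+h$. The other terms contribute $O(n)$ in each of the $O(\sqrt n)$ steps.
\end{proof}

\section{Tensors over Finite Fields}

From now on the field is $\Fq$, with $q$ fixed. We can now state our main theorem.

\begin{theorem}\label{thm:main}
For every $q$ and $\eps>0$ there is $a_0$ such that, for all $a_0\le a\le b\le c$,
\[
\maxtrk_{\Fq}(a,b,c)\le(1+\eps)\,bc\left(1-e^{-a/(b+c)}\right).
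\]
\end{theorem}

The exponential arises as follows. Suppose that we have constructed a perfect space of dimension $r$. Modulo this space, $k$ new slices have $k(bc-r)$ coordinates, while a new rank-one matrix has about $b+c$ free parameters. We will show that about $k(bc-r)/(b+c)$ new matrices suffice when $k$ is a large constant. Each slice then multiplies $bc-r$ by about $1-1/(b+c)$.

Section~\ref{sec:spans} contains the required second moment estimate. We treat the case in which $a$ is small compared with $c$ in Section~\ref{sec:thin}, and complete the proof in Section~\ref{sec:proof}.

\subsection{Random spans of rank-one matrices}\label{sec:spans}

\begin{notation}
Let $\kappa\ge8$ be an integer and let $k:=\kappa^4$. We assume that $b\le c$ and that $c$ is sufficiently large in terms of $q$ and $\kappa$. Put $A:=\Fq^k$, $B:=\Fq^b$ and $C:=\Fq^c$. For $\Lambda\le A\otimes B$, $u\in A$ and $B'\le B$ we define
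\[
\Lambda(u):=\{v\in B:u\otimes v\in\Lambda\},\qquad
z(\Lambda):=q^{-k}\sum_{u\in A}\codim\Lambda(u),\qquad
\Lambda[B']:=\Lambda+A\otimes B'.
\]
\end{notation}

For every basis $e_1,\ldots,e_k$ of $A$ and every $u\in A$ we have
\begin{equation}\label{eq:basic}
\codim\Lambda\le\sum_{l=1}^k\codim\Lambda(e_l)\qquad\text{and}\qquad\codim\Lambda(u)\le2z(\Lambda).
\end{equation}
The second inequality follows from $\Lambda(u')\cap\Lambda(u-u')\le\Lambda(u)$ by averaging over $u'$. In particular, $z(\Lambda)\ge1/2$ if $\Lambda\ne A\otimes B$.

The next two lemmas say that, after a small enlargement of $\Lambda$, the spaces $\Lambda(u)$ hardly depend on $u$.

\begin{lemma}\label{lem:pin}
Let $\Lambda\le A\otimes B$ and $z:=z(\Lambda)$. There is a random subspace $B'\le B$, always of codimension at most $2z$, such that
\[
\E\codim B'\le z\qquad\text{and}\qquad\E\dim(\Lambda[B']/\Lambda)\le3\kappa^2z.
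\]
\end{lemma}

\begin{proof}
Let $u,u',y_1,y_2,\ldots$ be independent and uniform in $A$. Put $\Lambda^{(i)}:=\Lambda+\langle y_1,\ldots,y_i\rangle\otimes B$ and $g(i):=\E\,z(\Lambda^{(i)})$. The sequence $g$ is non-increasing and takes values in $[0,z]$. Hence $g(i)-g(i+1)\le z/\kappa^2$ for some $0\le i<\kappa^2$. Let $\Gamma:=\Lambda^{(i)}$ and $B':=\Gamma(u')$. As $B'$ contains $\Lambda(u')$, the claims on its codimension hold. Moreover,
\[
\E\dim(\Gamma/\Lambda)\le\sum_{l\le i}\E\codim\Lambda(y_l)\le\kappa^2z.
\]
For $v\in B'$ we have $u\otimes v=u'\otimes v+(u-u')\otimes v$. Therefore
\[
\Gamma(u)+B'\le\bigl(\Gamma+(u-u')\otimes B\bigr)(u).
\]
The vectors $u$ and $u-u'$ are independent, uniform, and independent of $\Gamma$. It follows that
\[
\E\dim\bigl((\Gamma(u)+B')/\Gamma(u)\bigr)\le g(i)-g(i+1)\le z/\kappa^2.
\]
Now let $e_1,\ldots,e_k$ be an independent uniformly random basis of $A$. Each $e_l$ is uniform on $A\setminus\{0\}$, so replacing $u$ by $e_l$ at most doubles the last expectation. We obtain
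\[
\E\dim(\Gamma[B']/\Gamma)\le\sum_{l=1}^k\E\dim\bigl((\Gamma(e_l)+B')/\Gamma(e_l)\bigr)\le2\kappa^2z.
\]
Since $\Lambda[B']\le\Gamma[B']$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sat}
For every $\Lambda\le A\otimes B$ there is $B'\le B$ such that
\[
\dim(\Lambda[B']/\Lambda)\le\kappa^3b\qquad\text{and}\qquad z(\Lambda[B'])\ge\codim B'-3b/\kappa.
\]
\end{lemma}

\begin{proof}
Choose $B'$ to maximize $\kappa^3\dim B'-\dim\Lambda[B']$, and put $\Lambda^+:=\Lambda[B']$. Comparison with the zero subspace gives the first inequality. For any $B''\le B$, comparison with $B'+B''$ gives
\[
\kappa^3(\codim B'-\codim B'')\le\dim(\Lambda^+[B'']/\Lambda^+).
\]
Let $B''$ be the random subspace given by Lemma~\ref{lem:pin} for $\Lambda^+$. Taking expectations, we get $\kappa^3(\codim B'-z(\Lambda^+))\le3\kappa^2b$.
\end{proof}

\begin{notation}
For each multiple $s$ of $q^k$, fix a sequence $u_1,\ldots,u_s$ in which every vector of $A$ occurs equally often. For $V=(v_i)\in B^s$ and $W=(w_i)\in C^s$ we define
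\[
L(V):=\langle u_i\otimes v_i:i\in[s]\rangle,\qquad X(V,W):=\sum_{i=1}^su_i\otimes v_i\otimes w_i.
\]
If $V$ is fixed and $W$ is uniform, then $X(V,W)$ is uniform on $L(V)\otimes C$.
\end{notation}

\begin{remark}\label{rem:expose}
We will use the following observation three times. Let $\Lambda_0\le A\otimes B$ be fixed, let $V$ be uniform, and put $\Lambda:=\Lambda_0+L(V)$. Call $I\subseteq[s]$ \textbf{basic} if the $u_i\otimes v_i$ with $i\in I$ form a basis of $\Lambda$ modulo $\Lambda_0$. A basic set $I$ and the vectors $(v_i)_{i\in I}$ determine $\Lambda$, and every other $v_i$ must lie in $\Lambda(u_i)$. Hence, for fixed $I$ and conditionally on $(v_i)_{i\in I}$, the probability that $I$ is basic is at most $q^{-\omega(\Lambda,I)}$, where
\[
\omega(\Lambda,I):=\sum_{i\notin I}\codim\Lambda(u_i).
\]
\end{remark}

\begin{definition}
We say that $V\in B^s$ is \textbf{good} if, for all $U\le A$ of codimension $j$ and all $B'\le B$ of codimension $h$,
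\begin{equation}\label{eq:good}
\codim\bigl(L(V)+U\otimes B+A\otimes B'\bigr)\le\max\{0,jh-s\}+\kappa^3h.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:good}
If $\kappa^3c\le s\le kc$, then at least half of all $V\in B^s$ are good.
\end{lemma}

\begin{proof}
The condition is trivial for $h=0$. Fix $U$ and $B'$ with $h\ge1$, and let $\Lambda_0:=U\otimes B+A\otimes B'$, which has codimension $jh$. Suppose that $\Lambda:=\Lambda_0+L(V)$ violates \eqref{eq:good}, and let $I$ be basic. Then $|I|=jh-\codim\Lambda\le kh$, and
\[
s-|I|>\max\{s-jh,0\}+\kappa^3h\ge s/\kappa.
\]
Let $U'$ be the span of the vectors $u$ with $\codim\Lambda(u)\le h/(2\kappa)$. Every $\Lambda(u)$ contains $B'$, so \eqref{eq:basic} gives
\[
\kappa^3h<\codim\Lambda\le\frac{kh}{2\kappa}+h\codim U'.
\]
Thus $\codim U'>\kappa^3/2$, and at most $s2^{-\kappa^3/2}\le s/(2\kappa)$ of the $u_i$ lie in $U'$. It follows that
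\[
\omega(\Lambda,I)\ge\frac{s}{2\kappa}\cdot\frac{h}{2\kappa}\ge2ch.
\]
For given $h$ there are at most $q^{k^2+ch}$ pairs $(U,B')$ and at most $(s+1)^{kh}$ sets $I$. By Remark~\ref{rem:expose}, the probability that $V$ is not good is at most $q^{k^2}\sum_{h\ge1}\bigl((s+1)^kq^{-c}\bigr)^h$. This is less than $1/2$ for large $c$.
\end{proof}

\begin{proposition}\label{prop:tail}
Let $\kappa^3c\le s\le kc$, let $V\in B^s$ be good, and let $U\le A$ have codimension $j$. For uniform $V'\in B^s$, let $d$ be the codimension of $\Lambda:=L(V)+L(V')+U\otimes B$. Then
\[
\E\left[q^{cd}\,\mathbf 1_{d>2\kappa^3c}\right]\le q^{jbc-(b+c)s+6\kappa^3c^2}.
\]
\end{proposition}

\begin{proof}
For each $V'$ with $d>2\kappa^3c$, choose $B'$ as in Lemma~\ref{lem:sat} and let $h:=\codim B'$. Put
\[
\Lambda_0:=L(V)+U\otimes B+A\otimes B',\qquad\Lambda^+:=\Lambda[B']=\Lambda_0+L(V'),
\]
and choose a basic set $I$ for $V'$ with respect to $\Lambda_0$. We have $d\le\codim\Lambda_0-|I|+\kappa^3c$. In particular $\codim\Lambda_0>\kappa^3h$, so \eqref{eq:good} forces $jh>s$ and gives
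\[
d\le jh-s-|I|+2\kappa^3c.
\]
Each $\Lambda^+(u)$ has codimension at most $h$. By Lemma~\ref{lem:sat} and $s\le kc$,
\[
\omega(\Lambda^+,I)\ge s\,z(\Lambda^+)-h|I|\ge h(s-|I|)-3\kappa^3c^2.
\]
Once $B'$ is fixed, so is $\Lambda_0$. By Remark~\ref{rem:expose}, the $V'$ that lead to a given pair $(B',I)$ contribute at most $q^{F+5\kappa^3c^2}$ to the expectation, where
\[
F:=c(jh-s-|I|)-h(s-|I|)\le h(jc-s)-cs\le jbc-(b+c)s.
\]
Here we used $h\le b\le c$ and $jc\ge jh>s$. There are at most $q^{c^2}2^{kc}\le q^{\kappa^3c^2}$ pairs $(B',I)$, which completes the proof.
\end{proof}

\begin{notation}
Let $W\in C^s$ be uniform and independent of $V$. We denote the distribution of $X(V,W)$ by $\mu_s$ when $V$ is uniform among the good tuples, and by $\nu_s$ when $V$ is uniform in $B^s$. Both are supported on tensors of rank at most $s$. Since $\E\,\chi(v^\top Nw)=q^{-\rk(N)}$ for independent uniform $v$ and $w$, we have
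\begin{equation}\label{eq:nu}
\widehat\nu_s(S)=\prod_{i=1}^sq^{-\rk(S(u_i))}.
\end{equation}
\end{notation}

\begin{corollary}\label{cor:moment}
Let $\kappa^3c\le s\le kc$, and let $U\le A$ have codimension $j$. Then
\[
\sum_{S\,:\,S(u)=0\text{ for all }u\in U}|\widehat\mu_s(S)|^2\le q^{\max\{0,\,jbc-(b+c)s\}+7\kappa^3c^2}.
\]
\end{corollary}

\begin{proof}
The sum runs over the dual of $\mathcal W:=U\otimes B\otimes C$, which has $q^{jbc}$ elements. Given $V$ and $V'$, the tensor $X(V,W)-X(V',W')$ is uniform on $(L(V)+L(V'))\otimes C$. It lies in $\mathcal W$ with probability $q^{-c(jb-d)}$, where $d$ is as in Proposition~\ref{prop:tail}. By Lemma~\ref{lem:fourier}, the sum equals $\E\,q^{cd}$, taken over independent good $V$ and $V'$. By Lemma~\ref{lem:good} and Proposition~\ref{prop:tail}, this is at most $q^{2\kappa^3c^2}+2q^{jbc-(b+c)s+6\kappa^3c^2}$.
\end{proof}

\subsection{Proof for tensors with few slices}\label{sec:thin}

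We first treat most tensors with $k$ slices, and then pass to all tensors by a common translation.

\begin{lemma}\label{lem:most}
Let $0<\eps\le1$ and $\eps c\le b\le c$. If $\kappa$ is large in terms of $\eps$, and $c$ is large in terms of $q$ and $\kappa$, then the proportion of tensors in $\Fq^{k\times b\times c}$ of rank greater than $(1+\eps)kbc/(b+c)$ is at most $q^{-c}$.
\end{lemma}

\begin{proof}
Put $\sigma:=kbc/(b+c)$, so that $\eps kc/2\le\sigma\le kc/2$. Let $s$ and $s'$ be the least multiples of $q^k$ with
\[
s\ge\sigma+7\kappa^3c\qquad\text{and}\qquad s'\ge\eps^2kc/4.
\]
Then $s\le kc$ and $s+s'\le(1+\eps)\sigma$. We apply Lemma~\ref{lem:fourier} to $\mu_s*\nu_{s'}$ with $\mathcal W=0$. Let $V,V'\in B^s$ be uniform good tuples and let $V'',V'''\in B^{s'}$ be uniform, all independent. As in Corollary~\ref{cor:moment}, the sum of the squared Fourier coefficients is $\E\,q^{cd^*}$, where $d^*$ is the codimension of the sum of the four spaces $L(V),\ldots,L(V''')$. Omitting $V'''$ can only increase this codimension. The proportion in question is therefore at most $\E[q^{cd}\,\mathbf 1_{d\ge1}]$, where
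\[
\Lambda_0:=L(V)+L(V'),\qquad\Lambda:=\Lambda_0+L(V''),\qquad d:=\codim\Lambda.
\]
By Lemma~\ref{lem:good} and Proposition~\ref{prop:tail} with $U=0$, the event $\codim\Lambda_0>2\kappa^3c$ contributes at most $2q^{-\kappa^3c^2}$.

Now fix $V$ and $V'$ with $\codim\Lambda_0\le2\kappa^3c$. Suppose that $d\ge1$ and put $z:=z(\Lambda)$. We claim that
\begin{equation}\label{eq:expand}
z\ge\frac{\eps d}{8\kappa^3}.
\end{equation}
If $z>s/(2k)$, this holds because $s/(2k)\ge\eps c/4$ and $d\le2\kappa^3c$. Otherwise the subspace $B'$ of Lemma~\ref{lem:pin} always satisfies $k\codim B'\le s$. Then \eqref{eq:good} with $U=0$ gives $\codim\Lambda[B']\le\kappa^3\codim B'$. Taking expectations, we get $d\le\kappa^3z+3\kappa^2z\le2\kappa^3z$, which proves the claim.

Let $I\subseteq[s']$ be a basic set for $V''$ with respect to $\Lambda_0$. Then $|I|\le2\kappa^3c\le8s'/(\eps^2\kappa)$. For large $\kappa$ this implies that $|I|\le s'/4$, and that there are at most $2^{s'/16}$ possible sets $I$. Using \eqref{eq:basic}, $z\ge1/2$ and \eqref{eq:expand}, we obtain
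\[
\omega(\Lambda,I)\ge s'z-2z|I|\ge\frac{s'}8+\frac{s'z}4\ge\frac{s'}8+\frac{\eps^3\kappa}{128}\,cd\ge\frac{s'}8+cd.
\]
By Remark~\ref{rem:expose}, the conditional expectation of $q^{cd}\,\mathbf 1_{d\ge1}$ is at most $2^{s'/16}q^{-s'/8}\le q^{-2c}$. Finally, $q^{-2c}+2q^{-\kappa^3c^2}\le q^{-c}$.
\end{proof}

\begin{proposition}\label{prop:thin}
For every $0<\eps\le1$ there is $a_0$ such that, if $a_0\le a\le c$ and $\eps c\le b\le c$, then
\[
\maxtrk(a,b,c)\le(1+5\eps)\,\frac{abc}{b+c}.
\]
\end{proposition}

\begin{proof}
Choose $\kappa$ as in Lemma~\ref{lem:most}, and take $a_0\ge k/\eps$ so large that the lemma applies. Adding zero slices, split the given tensor into $\lceil a/k\rceil<q^c$ blocks of $k$ slices. If $R\in\Fq^{k\times b\times c}$ is uniform, then so is its sum with any one block. Hence there is a single $R$ whose sum with each block has rank at most $(1+\eps)kbc/(b+c)$. The slices of $R$ lie in a perfect space of dimension at most $kb$, which serves for all the blocks. The rank of the tensor is thus at most
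\[
\Bigl\lceil\frac ak\Bigr\rceil(1+\eps)\frac{kbc}{b+c}+kb\le\bigl((1+\eps)^2+2\eps\bigr)\frac{abc}{b+c}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now want each block to use the rank-one matrices found for the earlier blocks. These matrices depend on the tensor in a way that we do not control. The following lemma shows that a correction of low rank nevertheless controls the dual of their span.

\begin{definition}
Let $\ell:=\lceil c^{2/3}\rceil$. Given $v_1,\ldots,v_s\in B$ and $w_1,\ldots,w_s\in C$, choose $G\in\Fq^{b\times\ell}$, $H\in\Fq^{c\times\ell}$ and $x_i,y_i\in\Fq^\ell$ independently and uniformly. The \textbf{perturbed matrices} are
\[
Y_i:=(v_i+Gx_i)(w_i+Hy_i)^\top,\qquad i\in[s].
\]
\end{definition}

Every linear combination of the matrices $Y_i-v_iw_i^\top$ has the form $GN+N'H^\top$. It therefore has rank at most $2\ell$.

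\begin{lemma}\label{lem:smooth}
Let $1\le s\le kc$. Let $\mathcal S\le\Fq^{b\times c}$ have dimension $j\le k$, and suppose that all its nonzero members have rank at least $\ell$. For any choice of the $v_i$ and $w_i$,
\[
\Pr[\,Y_1,\ldots,Y_s\in\mathcal S^\perp\,]\le(4q^{-j})^s.
\]
\end{lemma}

\begin{proof}
Consider $\ell$ independent uniform vectors in a space of dimension at least $n_1$, and let $n_2\le\min\{\ell,n_1\}$. If their span has dimension less than $n_2$, then more than $\ell-n_2$ of them fall in the span of their predecessors. This has probability at most $2^\ell q^{-(\ell-n_2)(n_1-n_2)}$.

Let $0\ne N\in\mathcal S$. Applying this estimate to the columns of $NH$ and then to the rows of $G^\top NH$, we get
\[
\Pr[\rk(G^\top NH)<k]\le2^\ell q^{-\ell^2/4}+2^\ell q^{-(\ell-k)(\ell/2-k)}.
\]
Hence, except with probability at most $q^{-\ell^2/5}\le q^{-js}$, we have $\rk(G^\top NH)\ge k$ for all nonzero $N\in\mathcal S$.

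Fix $G$ and $H$ with this property. The $Y_i$ are now independent, and
\[
\Pr[Y_i\in\mathcal S^\perp]=q^{-j}\sum_{N\in\mathcal S}\E\,\chi\bigl((v_i+Gx_i)^\top N(w_i+Hy_i)\bigr).
\]
The average over $y_i$ vanishes unless $(v_i+Gx_i)^\top NH=0$. For $N\ne0$, this affine condition on $x_i$ has probability at most $q^{-k}$. Thus $\Pr[Y_i\in\mathcal S^\perp]\le q^{-j}+q^{-k}\le2q^{-j}$. The total probability is at most $(2q^{-j})^s+q^{-js}$.
\end{proof}

\begin{proposition}\label{prop:thick}
Let $0<\eps\le1$. If $a\le b\le c$, $b\ge\eps c$, and $c$ is large in terms of $q$ and $\eps$, then
\[
\maxtrk(a,b,c)\le bc\left(1-e^{-a/(b+c)}\right)+3\eps c^2.
\]
\end{proposition}

\begin{proof}
Let $\eta$ and $P_0$ be as in Lemma~\ref{lem:P0}, and fix $\kappa\ge\max\{8,\,4/\eps,\,8/(\eps\eta)\}$. Implied constants below depend only on $q$ and $\eps$. Let $s'$ be the least multiple of $q^k$ with $s'\ge\eps kc$, and put
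\[
m:=\lceil\sqrt c\,\rceil,\qquad\tau:=\lceil a/(km)\rceil.
\]
Adding zero slices, we split the given tensor $X$ into $\tau$ rounds, each consisting of $m$ blocks of $k$ slices.

\smallskip
\emph{The parameters.} Put $r_0:=0$. For $0\le p<\tau$, let $s_p$ be the least multiple of $q^k$ with
\begin{equation}\label{eq:sp}
(b+c)s_p\ge k(bc-r_p),
\end{equation}
and put $r_{p+1}:=r_p+ms_p$. Then
\[
bc-r_{p+1}\ge\Bigl(1-\frac{km}{b+c}\Bigr)(bc-r_p)-mq^k.
\]
Since $\tau km\le a+km$, it follows that for all $p\le\tau$
\begin{equation}\label{eq:rp}
bc-r_p\ge bc\,e^{-a/(b+c)}-O(c^{3/2})\ge bc/2.
\end{equation}
The last step uses $a/(b+c)\le1/2$ and $bc\ge\eps c^2$. In particular, $\kappa^3c\le\eps kc/4\le s_p\le kc$.

\smallskip
\emph{The construction.} At the start of round $p$ we have a perfect space $P_p$, spanned by $P_0$ and the $r_p$ perturbed matrices of the earlier rounds. Draw a new uniform tensor $R_p\in\Fq^{k\times b\times c}$. Call a block $Z$ of this round \emph{successful} if
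\[
Z+R_p\in\supp(\mu_{s_p}*\nu_{s'})+A\otimes P_p.
\]
For a successful block, fix an expression
\begin{equation}\label{eq:block}
Z+R_p=\sum_{i=1}^{s_p}u_i\otimes v_i\otimes w_i+Z'+Z'',\qquad\trk(Z')\le s',\quad Z''\in A\otimes P_p.
\end{equation}
For an unsuccessful block, put $v_i=0$ and $w_i=0$ for all $i\in[s_p]$. In both cases, form the $s_p$ perturbed matrices of the block with fresh randomness. Adjoining the perturbed matrices of all $m$ blocks to $P_p$ gives $P_{p+1}$.

\smallskip
\emph{The probability of failure.} Fix a block of round $p$. Since $R_p$ is independent of $P_p$, Lemma~\ref{lem:fourier} shows that the block is unsuccessful with probability at most
\begin{equation}\label{eq:fail}
\sum_{S}|\widehat\mu_{s_p}(S)|^2\,|\widehat\nu_{s'}(S)|^2\,\Pr[\,S_1,\ldots,S_k\in P_p^\perp\,],
\end{equation}
where $S$ runs over the nonzero tensors with all slices in $P_0^\perp$. For such an $S$, let $U:=\{u\in A:S(u)=0\}$ and $j:=\codim U\ge1$. The slices of $S$ span a space of dimension $j$ whose nonzero members have rank greater than $\eta c\ge\ell$.

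The vectors $v_i,w_i$ of each earlier block were fixed before its perturbation was drawn. We may therefore apply Lemma~\ref{lem:smooth} to these blocks in turn, each time conditioning on everything drawn before. This gives
\[
\Pr[\,S_1,\ldots,S_k\in P_p^\perp\,]\le(4q^{-j})^{r_p}\le q^{2c^2-jr_p}.
\]
At least half of the vectors of $A$ lie outside $U$, so \eqref{eq:nu} gives
\[
|\widehat\nu_{s'}(S)|^2\le q^{-s'\eta c}\le q^{-8\kappa^3c^2}.
\]
By \eqref{eq:sp} and $j\le k$, we have $jbc-(b+c)s_p\le jr_p$. Corollary~\ref{cor:moment} then shows that the sum of $|\widehat\mu_{s_p}(S)|^2$ over the tensors $S$ with a given $U$ is at most $q^{jr_p+7\kappa^3c^2}$. There are at most $q^{k^2}$ subspaces $U$. Hence \eqref{eq:fail} is at most
\[
q^{k^2+2c^2-\kappa^3c^2}\le q^{-c^2}.
\]
As there are only $\tau m=O(c)$ blocks, there is an outcome in which all of them are successful.

\smallskip
\emph{The rank.} Fix such an outcome. By \eqref{eq:block}, each slice of a block $Z$ of round $p$ is the sum of an element of $P_\tau$, a slice of $-R_p$, a slice of $Z'$, and a matrix of rank at most $2\ell$. Therefore
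\[
\trk(X)\le(\dim P_0+r_\tau)+\tau kc+\tau ms'+2\ell\tau mk\le r_\tau+2\eps c^2+O(c^{5/3}).
\]
The statement follows from \eqref{eq:rp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $x:=a/(b+c)$ and $\Phi:=bc(1-e^{-x})$. Since $e^x\ge1+x$, we have $\Phi\ge abc/(a+b+c)$. Fix $0<\delta<1$ and let $a$ be large in terms of $q$ and $\delta$. There are three cases.
\begin{enumerate}
\item If $b<\delta c$, then $\maxtrk(a,b,c)\le ab\le(1+2\delta)\Phi$.
\item If $a<\delta c\le b$, then Proposition~\ref{prop:thin} gives $\maxtrk(a,b,c)\le(1+5\delta)(1+\delta)\Phi$.
\item If $a\ge\delta c$, then $\Phi\ge\delta^2c^2/3$. Proposition~\ref{prop:thick}, with $\delta^3$ in place of $\eps$, gives $\maxtrk(a,b,c)\le(1+9\delta)\Phi$.
\end{enumerate}
Taking $\delta$ small in terms of $\eps$ completes the proof.
\end{proof}

\subsection{Consequences}

We compare Theorem~\ref{thm:main} with the lower bound \eqref{eq:lower}.

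\begin{corollary}\label{cor:ratio}
Fix $q$, and let $a\le b\le c$ with $a\to\infty$. The following hold.
\begin{enumerate}
\item If $a=o(c)$, then $\maxtrk_{\Fq}(a,b,c)=(1+o(1))\,abc/(a+b+c)$.
\item In all cases, $\maxtrk_{\Fq}(a,b,c)<1.181\,abc/(a+b+c)$ for large $a$.
\item $\maxtrk_{\Fq}(n,n,n)\le(1-e^{-1/2}+o(1))\,n^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
With $x=a/(b+c)\le1/2$, the ratio of the two main terms is $(1-e^{-x})(1+x)/x$. This tends to $1$ as $x\to0$. Its derivative is $\bigl(e^{-x}(1+x+x^2)-1\bigr)/x^2$, which is positive on $(0,1/2]$, so its maximum is $3(1-e^{-1/2})<1.181$. The last statement is the case $a=b=c$ of the theorem.
\end{proof}

The condition $a\to\infty$ cannot be dropped, since the maximal rank in format $2\times n\times n$ is at least $\lfloor3n/2\rfloor$ \cite{JaJa}. Together with Theorem~\ref{thm:infinite}, the corollary gives a coefficient below $1/2$ with no hypothesis on the field.

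\begin{corollary}
For every field $\K$ we have $\limsup_{n\to\infty}\maxtrk_\K(n,n,n)/n^2\le7/16$.
\end{corollary}

\section{The Tensor Rank of Matrix Codes}

A \textbf{matrix code} is a subspace $\mathcal C\le\Fq^{n\times n}$. Its tensor rank $\trk(\mathcal C)$ is the least dimension of a perfect space containing it, and it governs the cost of storing the code and of encoding with it \cite{BNRS}. Taking a basis of $\mathcal C$ as the slices of a tensor, we obtain the following from Theorem~\ref{thm:main} and \eqref{eq:lower}.

\begin{corollary}
Fix $q$, and let $k\le n$ with $k\to\infty$. Every $k$-dimensional code $\mathcal C\le\Fq^{n\times n}$ satisfies
\[
\trk(\mathcal C)\le(1+o(1))\,n^2\left(1-e^{-k/(2n)}\right)\le(1+o(1))\,\frac{kn}{2}.
\]
If $k=o(n)$, then the largest tensor rank of such a code is $(1+o(1))\,kn/2$.
\end{corollary}

Table~\ref{tab} lists the leading terms of the bounds for several formats. The lower bounds are those of \cite{Howell}.

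\begin{table}[ht]
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
Field & Format & Lower bound & Upper bound & Reference\\\hline\hline
$\Fq$ & $k\times n\times n$, $k\to\infty$, $k=o(n)$ & $kn/2$ & $kn/2$ & Corollary \ref{cor:ratio}\\\hline
$\Fq$ & $n\times2n\times2n$ & $4n^2/5$ & $0.885\,n^2$ & Theorem \ref{thm:main}\\\hline
$\Fq$ & $n\times n\times2n$ & $n^2/2$ & $0.567\,n^2$ & Theorem \ref{thm:main}\\\hline
$\Fq$ & $n\times n\times n$ & $n^2/3$ & $0.3935\,n^2$ & Theorem \ref{thm:main}\\\hline
infinite & $n\times n\times n$ & $n^2/3$ & $7n^2/16$ & Theorem \ref{thm:infinite}\\\hline
$\mathbb R$, $\mathbb C$ & $n\times n\times n$ & $n^2/3$ & $n^2/3$ & \cite{BM}\\\hline
\end{tabular}
\medskip
\caption{\label{tab}Leading terms of bounds on the maximal tensor rank.}
\end{table}

\begin{remark}
We have not proved that the maximal rank of $n\times n\times n$ tensors over $\Fq$ is $(1/3+o(1))n^2$, and this remains open. The loss in our construction has a single source: a rank-one matrix found for one block is used by the later blocks but not by the earlier ones. This loss is of lower order when $a=o(c)$.
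\end{remark}

\end{document}
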